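\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\End}{End}
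\DeclareMathOperator*{\fus}{\mbox{\Large$\ast$}}

\title[Kirillov--Reshetikhin modules and fusion products]
{Classical limits of tensor products of Kirillov--Reshetikhin modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naoi proved that the classical limit of a tensor product of Kirillov--Reshetikhin
modules is built from the limits of the factors by fusion products. We give a short
proof, uniform in the type. The main point is that the required dimension bound may
be checked after many fundamental modules have been added to the product. The $M=N$
identity, the Demazure module arguments and the case analysis of the original proof
are no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple Lie algebra $\fg$ over $\C$ with set of Dynkin nodes $I$, and write
$U_q(\bL\fg)$ for the quantum deformation of $\bL\fg=\fg\otimes\C[t,t^{-1}]$. The
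\emph{Kirillov--Reshetikhin} (KR) modules $W_q^{i,\ell}(a)$, indexed by $i\in I$,
$\ell\in\Z_{>0}$ and $a\in\C(q)^\times$, are among the most studied of its
finite-dimensional simple modules. Setting $q=1$ in a suitable lattice of a module
$V$ gives the \emph{classical limit} $\ol V$, on which the current algebra $\fg[t]$
acts. For a KR module the limit is, up to a shift $\varphi_c\colon t\mapsto t+c$, a
graded $\fg[t]$-module $W^{i,\ell}$ introduced in \cite{Cha,CM}.

The limit of a tensor product can differ from the tensor product of the limits. The
former is cyclic by construction, and the latter need not be when two of the points
$a(1)$ coincide. Naoi \cite{Nao2} showed that the correct answer is given by the
\emph{fusion product} $*$ of Feigin and Loktev \cite{FL}. This paper gives a short
proof of that result (Theorem \ref{Thm:main}).

\begin{ThmA}[Naoi]
Suppose that $a_1,\dots,a_p\in\C(q)$ have neither a zero nor a pole at $q=1$, and
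that $V=W_q^{i_1,\ell_1}(a_1)\otimes\dots\otimes W_q^{i_p,\ell_p}(a_p)$ is
$\ell$-highest weight. Then, as $\fg[t]$-modules,
\[
 \ol V\cong\bigotimes_{c\in\C^\times}\varphi_c^*
 \Big(\fus_{k:\,a_k(1)=c}W^{i_k,\ell_k}\Big).
\]
In particular $\ol V\cong\varphi_c^*(W^{i_1,\ell_1}*\dots*W^{i_p,\ell_p})$ if every
$a_k(1)$ equals $c$.
\end{ThmA}

Three special cases preceded \cite{Nao2}:
\begin{itemize}
\item products of fundamental modules \cite{CL,FoL,Nao1};
\item certain simple products in type $A$ attached to one node \cite{BP};
\item the products that occur in the $T$-system \cite{CV}.
\end{itemize}
We know of no proof of the general case other than the one in \cite{Nao2}. It passes
through the following presentation, which for $\fsl_2$ goes back to \cite{FF,CV}, and
which we also reprove (Theorem \ref{Thm:current}). Put
$F_i(z)=\sum_{m\ge0}(f_i\otimes t^m)z^{-m-1}$ and $\bs=((i_k,\ell_k))_{1\le k\le p}$.

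\begin{ThmB}[Naoi]
Let $M(\bs)$ be the universal $\fg[t]$-module with a generator $v$ of weight
$\sum_k\ell_k\varpi_{i_k}$, killed by $\fn_+[t]$ and $t\fh[t]$, such that each
$F_i(z)^rv$ has a pole of order at most $\sum_{k:\,i_k=i}\min\{r,\ell_k\}$ at $z=0$.
Then $M(\bs)\cong W^{i_1,\ell_1}*\dots*W^{i_p,\ell_p}$.
\end{ThmB}

The argument of \cite{Nao2} has two halves. The first bounds the multiplicities in
$M(\bs)$ by a restricted fermionic sum, following Ardonne and Kedem \cite{AK}. The
character formula for KR modules \cite{HKOTY,Nak,Her} involves a different,
unrestricted sum with terms of both signs, and the two are matched by the $M=N$
theorem of Di Francesco and Kedem \cite{DK}. The second half shows that $\ol V$
satisfies the relations. It does so by a separate proof of Theorem A for $\fsl_2$,
which uses \cite{FF,CL} and Demazure-type realizations of fusion products.

We keep Naoi's module $M(\bs)$ and the filtration of \cite{SF,AK}, and make three
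changes.

First, we enlarge the product. The character of $M(\bs)$ is supermultiplicative in
$\bs$. Hence, if $M(\bs)$ is too large in some weight, it remains too large at the
same depth after factors are added to $\bs$. Once enough fundamental modules have
been added, all vacancy numbers at that depth are nonnegative, and the two fermionic
sums agree term by term. This takes a few lines and replaces \cite{DK}.

Second, $F_i(z)^rv$ is obtained from $f_i^rv$ by applying a series in the Cartan
elements $h_i\otimes t^m$. The quantum analogue of this series is diagonalizable for
generic parameters, with known eigenvalues, and the relations can be read off from
them. This replaces the second half of the original proof. The series is a rank one
version of those whose polynomiality was proved by Frenkel and Hernandez \cite{FH}.
We prove directly what we need about it.

Third, we only embed a multiplicity space into a space of Laurent polynomials, by
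taking matrix coefficients. The description of the dual of $U(\bL\fn_-)$, and the
case analysis behind it in \cite[Appendix A]{Nao2}, are then unnecessary. We also
allow the points $a_k(1)$ in the relations to be distinct, so that the general case
of Theorem A needs no separate argument.

The first two devices appear to be new in this setting. The only substantial result
that we quote is the character formula for KR modules (Theorem \ref{Thm:KR}), which
is also an input of \cite{Nao2} and involves neither limits nor fusion products. The
other quoted facts are basic properties of $q$-characters and of the two
constructions being compared. No result of \cite{Nao2}, \cite{AK} or \cite{DK} is
assumed.

Section \ref{Sec:prelim} fixes notation and lists the quoted results. Section
\ref{Sec:main} derives Theorems A and B from two propositions, which are proved in
Sections \ref{Sec:bound} and \ref{Sec:quantum}.

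\section{Preliminaries}\label{Sec:prelim}

\subsection{Lie algebras}

Let $\fg=\fn_+\oplus\fh\oplus\fn_-$ have Chevalley generators $e_i,h_i,f_i$, simple
roots $\alpha_i$ and fundamental weights $\varpi_i$, and put
$c_{ij}=\langle h_i,\alpha_j\rangle$. We write $R^+$ for the positive roots, $Q^+$
for the monoid they generate, and $\het$ for the height. For $c\in\C$, the
automorphism $\varphi_c$ of $\fg[t]$ sends $x\otimes g(t)$ to $x\otimes g(t+c)$.

If a module $M$ has $\lambda$ as a weight and all its weights lie in $\lambda-Q^+$,
its \emph{normalized character} is
\[
 \chi(M)=\sum_{\gamma\in Q^+}(\dim M_{\lambda-\gamma})\,e^{-\gamma}.
\]
For power series in the $e^{-\alpha_i}$, the notation $A\le B$ means inequality of
all coefficients, and $A\le_HB$ means inequality of the coefficients of $e^{-\gamma}$
with $\het(\gamma)\le H$. Both relations are preserved under multiplication by a
series $\ge0$.

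To a sequence $\bs=((i_1,\ell_1),\dots,(i_p,\ell_p))$ in $I\times\Z_{>0}$ we attach
\[
 \lambda=\sum_k\ell_k\varpi_{i_k},\qquad S_i=\{k\mid i_k=i\},\qquad
 N_i(r)=\sum_{k\in S_i}\min\{r,\ell_k\}.
\]
Concatenation of sequences is written $\sqcup$.

\subsection{Fusion products}\label{Sub:fusion}

A $\fg[t]$-module $M$ generated by a weight vector $v$ is filtered by the subspaces
$U(\fg[t])^{\le m}v$, where the superscript bounds the degree in $t$. The associated
graded module $\gr M$ is generated by the image of $v$ and has the same character as
$M$.

Let $M_1,\dots,M_p$ be finite-dimensional graded $\fg[t]$-modules with generators
$v_k$, and let $c_1,\dots,c_p\in\C$ be distinct. Then $v_1\otimes\dots\otimes v_p$
generates $\bigotimes_k\varphi_{c_k}^*M_k$ \cite[Proposition 1.4]{FL}. The
\emph{fusion product} with parameters $c_k$ is
$M_1*\dots*M_p=\gr\bigotimes_k\varphi_{c_k}^*M_k$.

\subsection{Quantum loop algebras}

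Choose positive integers $d_i$ with $d_ic_{ij}=d_jc_{ji}$, and put $q_i=q^{d_i}$ and
$[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$. The Hopf algebra $U_q(\bL\fg)$ over $\C(q)$
has Drinfeld generators $x_{i,r}^\pm$, $k_i^{\pm1}$, $h_{i,m}$, where $r\in\Z$ and
$m\in\Z\setminus\{0\}$. The $k_i$ and $h_{i,m}$ commute with one another, and
$x_{i,r}^\pm$ has weight $\pm\alpha_i$. Of the other relations we use only
\begin{equation}\label{eq:Drinfeld}
 [h_{i,m},x_{j,r}^\pm]=\pm\frac{[mc_{ij}]_i}{m}\,x_{j,r+m}^\pm,\qquad
 [x_{i,r}^+,x_{j,s}^-]=\delta_{ij}\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}},
\end{equation}
where $\sum_r\phi^\pm_{i,\pm r}u^r
=k_i^{\pm1}\exp\big(\pm(q_i-q_i^{-1})\sum_{m>0}h_{i,\pm m}u^m\big)$.

All modules are finite-dimensional and of type $1$. An \emph{$\ell$-weight} is a
weight together with joint generalized eigenvalues of the $h_{j,m}$ on that weight
space. A module is \emph{$\ell$-highest weight} if it is generated by a weight vector
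that is killed by all $x_{j,r}^+$ and is an eigenvector of all $h_{j,m}$. The KR
module $W_q^{i,\ell}(a)$ is the simple module generated by such a vector of weight
$\ell\varpi_i$ on which $h_{j,m}$ acts by
\begin{equation}\label{eq:top}
 \delta_{ij}\frac{[m]_i}{m}\sum_{s=0}^{\ell-1}(aq_i^{2s})^m.
\end{equation}
Thus its $i$-th Drinfeld polynomial is $\prod_{s=0}^{\ell-1}(1-aq_i^{2s}u)$ and the
others are $1$. We need four standard facts.

\begin{enumerate}
\item[(Q1)] The $\ell$-weights of $V\otimes V'$, counted with multiplicity, are the
sums of an $\ell$-weight of $V$ and an $\ell$-weight of $V'$. This is the
multiplicativity of $q$-characters; see \cite{FR} and
\cite[Theorem 2.2, Proposition 2.4]{FM}.

\item[(Q2)] For $n>0$, the weight space
$W_q^{i,\ell}(a)_{\ell\varpi_i-n\alpha_j}$ is zero unless $j=i$ and $n\le\ell$. In
that case it is a line, on which $h_{i,m}$ acts by the scalar \eqref{eq:top} minus
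\[
 \frac{[2m]_i}{m}\sum_{s=1}^n(aq_i^{2\ell+1-2s})^m.
\]
Indeed, the sum of these spaces over $n\ge0$ is a simple
$U_{q_j}(\bL\fsl_2)$-module, because a vector in it killed by the $x^+_{j,r}$ is
killed by all the $x^+_{j',r}$. So (Q2) is the $q$-character formula for $\fsl_2$;
see \cite{FR} and \cite[Proposition 2.9(1)]{Her}.

\item[(Q3)] The eigenvalues of $h_{j,\pm1}$ on $W_q^{i,\ell}(a)$ lie in
$a^{\pm1}\Z[q,q^{-1}]$. For $\ell=1$ see \cite[Section 6]{FM} or
\cite[Corollary 2.13]{Her}. The general case follows from (Q1), since
$W_q^{i,\ell}(a)$ is a subquotient of $\bigotimes_{s=0}^{\ell-1}W_q^{i,1}(aq_i^{2s})$.

\item[(Q4)] $W_q^{i,\ell}(a)$ is the pull-back of $W_q^{i,\ell}(1)$ under the
automorphism that fixes $k_j$ and multiplies $x^\pm_{j,r}$ by $a^r$ and $h_{j,m}$ by
$a^m$ \cite[Theorem 1.3(4)]{FM}.
\end{enumerate}

By (Q4), the product $\mQ_\bs=\prod_k\chi\big(W_q^{i_k,\ell_k}(a_k)\big)$ does not
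depend on the $a_k$. It is computed as follows. For $\gamma=\sum_im_i\alpha_i\in Q^+$,
let $\mathcal P_\gamma$ be the set of tuples of partitions
$\bm\mu=(\mu^{(i)})_{i\in I}$ with $|\mu^{(i)}|=m_i$. If $\mu^{(i)}$ has $m_a^{(i)}$
rows of length $a$, the \emph{vacancy numbers} of $\bm\mu$ are
\begin{equation}\label{eq:vacancy}
 p_a^{(i)}=N_i(a)-2\sum_b\min\{a,b\}\,m_b^{(i)}
 +\sum_{j\ne i}\sum_b\min\{|c_{ji}|a,|c_{ij}|b\}\,m_b^{(j)}.
\end{equation}
With $\binom xm=x(x-1)\cdots(x-m+1)/m!$, put
\[
 \mF_\gamma(\bs)=\sum_{\bm\mu\in\mathcal P_\gamma}\ \prod_{i,a}
 \binom{p_a^{(i)}+m_a^{(i)}}{m_a^{(i)}}.
\]

\begin{Thm}[{\cite[Theorem 3.2]{Her}, see also \cite{HKOTY,Nak}}]\label{Thm:KR}
For every $\bs$,
\[
 \mQ_\bs\prod_{\alpha\in R^+}(1-e^{-\alpha})
 =\sum_{\gamma\in Q^+}\mF_\gamma(\bs)\,e^{-\gamma}.
\]
\end{Thm}

The sources above take $q$ to be a complex number. Their results apply here because
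the algebraic closure of $\C(q)$ is isomorphic to $\C$ as a field, and KR modules
remain simple under extension of scalars. A common factor of the $d_i$ merely
replaces $q$ by a power.

\subsection{Classical limits}\label{Sub:limit}

Let $\mA\subset\C(q)$ be the ring of functions regular at $q=1$. The $\mA$-algebra
$U_\mA$ generated by the $k_i^{\pm1}$ and $x_{i,r}^\pm$ contains the $h_{i,m}$, by
\eqref{eq:Drinfeld}. Consider
\begin{equation}\label{eq:V}
 V=W_q^{i_1,\ell_1}(a_1)\otimes\dots\otimes W_q^{i_p,\ell_p}(a_p),
\end{equation}
and let $v$ be the tensor product of the highest weight vectors. Assume that
$a_k\in\mA^\times$ for all $k$ and that $V$ is $\ell$-highest weight, so that $v$
generates $V$. The \emph{classical limit} of $V$ is $\ol V=L/(q-1)L$, where
$L=U_\mA v$. It is an $\bL\fg$-module in which $e_i\otimes t^r$, $f_i\otimes t^r$ and
$h_i\otimes t^m$ act as $x^+_{i,r}$, $x^-_{i,r}$ and $h_{i,m}$
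\cite[Proposition 9.2.3]{CP1}. Let $\bar v$ be the image of $v$.

The next lemma is known \cite{CP2,Cha,Nao2}. We include a quick proof.

\begin{Lem}\label{Lem:lattice}
We have $\chi(\ol V)=\mQ_\bs$, and $\bar v$ generates $\ol V$ over $\fg[t]$.
\end{Lem}

\begin{proof}
By \eqref{eq:Drinfeld}, $L$ is spanned over $\mA$ by monomials in the $x^-_{j,r}$
applied to $v$. Those that are nonzero have bounded length. By (Q1) and (Q3), the
characteristic polynomials of $\ad h_{j,\pm1}$ on $\End V$ have coefficients in
$\mA$. Since $[h_{j,\pm1},x^-_{j,r}]=-[2]_j\,x^-_{j,r\pm1}$ and $[2]_j\in\mA^\times$,
the Cayley--Hamilton theorem shows that the operators $x^-_{j,r}$ span a finitely
generated $\mA$-module. So $L$ is finitely generated, hence free. It is the sum of
its weight spaces and spans $V$, which gives the first claim.

The kernel of $\bL\fg\to\End\ol V$ is a nonzero ideal, so it has the form
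$\fg\otimes J$ with $J\ne0$. As $\C[t]\to\C[t,t^{-1}]/J$ is onto, $\fg[t]$ and
$\bL\fg$ have the same image in $\End\ol V$.
\end{proof}

\begin{Def}[\cite{Cha,CM}]\label{Def:W}
$W^{i,\ell}$ is the graded $\fg[t]$-module generated by a vector $w$ of weight
$\ell\varpi_i$, subject to
\[
 \fn_+[t]w=t\fh[t]w=0,\qquad f_i^{\ell+1}w=(f_i\otimes t)w=0,\qquad
 f_jw=0\quad(j\ne i).
\]
\end{Def}

\section{Main theorem}\label{Sec:main}

\subsection{Statement}

\begin{Thm}\label{Thm:main}
Let $a_1,\dots,a_p\in\mA^\times$, and suppose that the module $V$ in \eqref{eq:V} is
$\ell$-highest weight. Let $\mathcal C$ be the set of values $a_k(1)$. The following
isomorphisms of $\fg[t]$-modules hold for every choice of the fusion parameters.
\begin{enumerate}
\item[(i)] If $\mathcal C=\{c\}$, then
$\ol V\cong\varphi_c^*(W^{i_1,\ell_1}*\dots*W^{i_p,\ell_p})$.
\item[(ii)] In general,
$\displaystyle\ol V\cong\bigotimes_{c\in\mathcal C}\varphi_c^*
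\Big(\fus_{k:\,a_k(1)=c}W^{i_k,\ell_k}\Big)$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Part (i) is a special case of (ii), which we prove directly. For $p=1$ the theorem
says that $W^{i,\ell}$ is the graded limit of $W_q^{i,\ell}(a)$. We do not assume
this, nor that fusion products of the $W^{i,\ell}$ are independent of the
parameters. Both facts come out of the proof.
\end{Rem}

\subsection{Defining relations}

Given $\bs$ and $\bc=(c_1,\dots,c_p)\in\C^p$, put
\[
 D_{i,r}(z)=\prod_{k\in S_i}(z-c_k)^{\min\{r,\ell_k\}},
\]
a monic polynomial of degree $N_i(r)$. Recall that $F_i(z)=f_i\otimes(z-t)^{-1}$,
expanded in powers of $z^{-1}$.

\begin{Def}
A vector $v$ in a $\fg[t]$-module has \emph{type} $(\bs,\bc)$ if
\begin{gather}
 \fn_+[t]v=0,\qquad
 (h\otimes t^m)v=\sum_k\ell_kc_k^m\langle h,\varpi_{i_k}\rangle v
 \quad(h\in\fh,\ m\ge0),\label{eq:R1}\\
 D_{i,r}(z)F_i(z)^rv\ \text{ is a polynomial in $z$}\quad(i\in I,\ r>0).
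 \label{eq:R2}
\end{gather}
Let $M(\bs,\bc)$ be the universal module generated by such a vector. The module
$M(\bs,\mathbf0)$ is graded, and it is the module $M(\bs)$ of Theorem B.
\end{Def}

\begin{Lem}\label{Lem:type}
Let $v\in M$ and $v'\in M'$ have types $(\bs,\bc)$ and $(\bs',\bc')$.
\begin{enumerate}
\item[(i)] $v\otimes v'$ has type $(\bs\sqcup\bs',\bc\sqcup\bc')$.
\item[(ii)] In $\varphi_c^*M$, the vector $v$ has type $(\bs,(c_k+c)_k)$.
\item[(iii)] If $v$ generates $M$, then its image in $\gr M$ has type
$(\bs,\mathbf0)$. Thus $\gr M$ is a quotient of $M(\bs)$.
\item[(iv)] $M(\bs)$ is finite-dimensional, and $M((i,\ell))\cong W^{i,\ell}$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (i)--(iii) the relations \eqref{eq:R1} are clear, so we check \eqref{eq:R2}. For
(i), use
\[
 F_i(z)^r(v\otimes v')=\sum_s\binom rsF_i(z)^sv\otimes F_i(z)^{r-s}v'
\]
and the fact that $D_{i,s}$ divides $D_{i,r}$ for $s\le r$. For (ii), use
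$\varphi_c(F_i(z))=F_i(z-c)$. For (iii), note that each coefficient of
$D_{i,r}(z)F_i(z)^r$ is the corresponding coefficient of $z^{N_i(r)}F_i(z)^r$, which
is homogeneous in $t$, plus terms of smaller degree.

(iv) Taking $r=\langle h_i,\lambda\rangle+1$ and $r=1$ in \eqref{eq:R2} shows that
the generator of $M(\bs)$ satisfies
\begin{equation}\label{eq:simple}
 f_i^{\langle h_i,\lambda\rangle+1}v=0,\qquad (f_i\otimes t^m)v=0\quad(m\ge\#S_i).
\end{equation}
By the first relation, $M(\bs)$ is $\fg$-integrable, so it has finitely many weights.
Taking brackets in the second gives $(\fn_-\otimes t^m)v=0$ for large $m$, so the
weight spaces are finite-dimensional by the PBW theorem.

For $\bs=((i,\ell))$, the relations of Definition \ref{Def:W} follow from
\eqref{eq:R1} and \eqref{eq:simple}. Conversely, applying $\fh[t]$ to those relations
gives $F_j(z)w=0$ for $j\ne i$ and $F_i(z)w=z^{-1}f_iw$. Hence
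$F_i(z)^rw=z^{-r}f_i^rw$, which vanishes for $r>\ell$. This proves \eqref{eq:R2}.
\end{proof}

By (i)--(iii), a fusion product $M(\bs_1)*\dots*M(\bs_n)$ is generated by a vector of
type $(\bs_1\sqcup\dots\sqcup\bs_n,\mathbf0)$. Writing $\chi_\bs=\chi(M(\bs))$, we
obtain
\begin{equation}\label{eq:super}
 \chi_\bs\,\chi_{\bs'}\le\chi_{\bs\sqcup\bs'}.
\end{equation}

\subsection{Reduction to two propositions}

The following are proved in Sections \ref{Sec:bound} and \ref{Sec:quantum}
respectively, independently of each other and of the rest of this subsection.

\begin{Prop}\label{Prop:bound}
If $\#S_i\ge2H$ for every $i\in I$, then $\chi_\bs\le_H\mQ_\bs$.
\end{Prop}

\begin{Prop}\label{Prop:quantum}
In the setting of Theorem \ref{Thm:main}, the vector $\bar v\in\ol V$ has type
$\big(\bs,(a_k(1))_k\big)$.
\end{Prop}

We now remove the hypothesis from Proposition \ref{Prop:bound}.

\begin{Thm}\label{Thm:current}
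For every $\bs$ we have $\chi_\bs=\mQ_\bs$. Moreover
$M(\bs)\cong W^{i_1,\ell_1}*\dots*W^{i_p,\ell_p}$ for every choice of the fusion
parameters.
\end{Thm}

\begin{proof}
By Proposition \ref{Prop:quantum} and Lemmas \ref{Lem:lattice} and
\ref{Lem:type}(iii), the module $\gr\ol{W_q^{i,\ell}(1)}$ is a quotient of
$M((i,\ell))$ with character $\mQ_{(i,\ell)}$. So \eqref{eq:super} gives
$\mQ_\bs\le\chi_\bs$ for all $\bs$.

Fix $H>0$, and let $\bs'$ consist of $2H$ copies of $(i,1)$ for each $i\in I$. By
\eqref{eq:super} and Proposition \ref{Prop:bound},
\[
 \chi_\bs\,\mQ_{\bs'}\le\chi_\bs\,\chi_{\bs'}\le\chi_{\bs\sqcup\bs'}
 \le_H\mQ_{\bs\sqcup\bs'}=\mQ_\bs\,\mQ_{\bs'}.
\]
Since $\chi_\bs-\mQ_\bs\ge0$ and $\mQ_{\bs'}\ge1$, it follows that
\[
 0\le\chi_\bs-\mQ_\bs\le(\chi_\bs-\mQ_\bs)\,\mQ_{\bs'}\le_H0.
\]
As $H$ is arbitrary, $\chi_\bs=\mQ_\bs$.

In particular $\chi(W^{i,\ell})=\mQ_{(i,\ell)}$. The fusion product is therefore a
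quotient of $M(\bs)$ with character $\mQ_\bs$, so it is all of $M(\bs)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Put $\bc=(a_k(1))_k$ and $d=\dim V$. By Lemma \ref{Lem:type}(iii) and Theorem
\ref{Thm:current},
\[
 \dim M(\bs,\bc)=\dim\gr M(\bs,\bc)\le\dim M(\bs)=d.
\]
Hence any $d$-dimensional module generated by a vector of type $(\bs,\bc)$ is
isomorphic to $M(\bs,\bc)$.

The module $\ol V$ is of this kind, by Lemma \ref{Lem:lattice} and Proposition
\ref{Prop:quantum}. So is the right-hand side of (ii). Its dimension is $d$ by
Theorem \ref{Thm:current}. It is generated by the tensor product of the generators
(Subsection \ref{Sub:fusion}), and this vector has type $(\bs,\bc)$ by Lemma
\ref{Lem:type}.
\end{proof}

\section{Proof of Proposition \ref{Prop:bound}}\label{Sec:bound}

This section adapts the method of \cite{SF,AK}; see also the survey \cite{Ked}. In
particular Lemma \ref{Lem:filtration} is, in substance, the estimate of Ardonne and
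Kedem.

Let $M=M(\bs)$, with generator $v$. Fix $\gamma=\sum_im_i\alpha_i\in Q^+$ and put
$n=\het(\gamma)$. Take $m_i$ variables $x^{(i)}_1,\dots,x^{(i)}_{m_i}$ of
\emph{color} $i$ for each $i\in I$, and fix a total order on $I$. Let $\mV_\gamma$ be
the space of Laurent polynomials $g$ in these $n$ variables with the following
properties.
\begin{enumerate}
\item[(a)] $g$ is symmetric in the variables of each color.
\item[(b)] The degree of $g$ in each variable of color $i$ is at most $n-m_i-2$.
\item[(c)] For $i\ne j$, $g$ vanishes when $1-c_{ij}$ variables of color $i$ are all
set equal to one variable of color $j$.
\item[(d)] When $r$ variables of color $i$ are set equal to $z$, every exponent of
$z$ in $g$ is at least $-N_i(r)$.
\end{enumerate}

\subsection{Matrix coefficients}

\begin{Lem}\label{Lem:embed}
We have $\dim(M/\fn_-M)_{\lambda-\gamma}\le\dim\mV_\gamma$.
\end{Lem}

\begin{proof}
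By the PBW theorem,
\[
 \wh M:=U(\bL\fn_-)\otimes_{U(\fn_-[t])}M=M\oplus t^{-1}\fn_-[t^{-1}]\,\wh M,
\]
and both summands are stable under $\fn_-$. Since $M$ is graded and
finite-dimensional, each $w\in\wh M$ is killed by $\fn_-\otimes t^m$ for large $m$.
So for $X\in\fn_-$ the series $X(x)=\sum_{m\in\Z}(X\otimes t^m)x^{-m-1}$ maps $\wh M$
to $\wh M((x))$. The commutation relations of $\bL\fn_-$ give the usual operator
product identities
\begin{equation}\label{eq:OPE}
 (x-y)[X(x),Y(y)]=0,\qquad (x-y)X(x)Y(y)w\big|_{x=y}=[X,Y](y)w.
\end{equation}
The substitution makes sense because, by the first identity, the exponents of both
$x$ and $y$ in $(x-y)X(x)Y(y)w$ are bounded below.

Regard $\xi\in(M/\fn_-M)_{\lambda-\gamma}^*$ as a linear form on $\wh M$ that is zero
on the other weight spaces of $M$ and on the second summand. Then
$\xi\circ(X\otimes t^m)=0$ for all $m\le0$. Define
\[
 g_\xi=\Delta\cdot\xi\Big(\prod_{i,r}f_i(x_r^{(i)})\,v\Big),\qquad
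 \Delta=\prod_{i<j}\prod_{r,s}(x_r^{(i)}-x_s^{(j)}).
\]
By \eqref{eq:OPE} and $[f_i(x),f_i(y)]=0$, the series $g_\xi$ does not depend on the
order of the factors $f_i(x_r^{(i)})$. We verify that $g_\xi\in\mV_\gamma$ by
choosing convenient orders. Property (a) is immediate.

Placing $f_i(x)$ next to $v$ shows that the exponents of $x$ are bounded below.
Placing it next to $\xi$ shows that they are at most $\deg_x\Delta-2=n-m_i-2$. Thus
$g_\xi$ is a Laurent polynomial satisfying (b).

For (c), let $r=1-c_{ij}$ and place $f_i(x_r)\cdots f_i(x_1)f_j(y)$ next to $v$. The
polynomial $\Delta$ is divisible by $\prod_{s=1}^r(x_s-y)$. Set $x_1=y$, then
$x_2=y$, and so on, using \eqref{eq:OPE} each time. This replaces
$\prod_s(x_s-y)\cdot f_i(x_r)\cdots f_i(x_1)f_j(y)v$ by $((\ad f_i)^rf_j)(y)v$, which
is zero by the Serre relation.

For (d), place the $r$ factors in question next to $v$. Write
$f_i(z)=G_i(z)+F_i(z)$, where $G_i(z)$ has only nonnegative powers of $z$ and
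commutes with $F_i(z)$. Then
\[
 f_i(z)^rv=\sum_{s=0}^r\binom rsG_i(z)^{r-s}F_i(z)^sv.
\]
By \eqref{eq:R2}, the exponents of $z$ in the $s$-th term are at least
$-N_i(s)\ge-N_i(r)$.

Finally, suppose that $g_\xi=0$. Order the factors in any way, and call their
variables $x_1,\dots,x_n$ from left to right. The series $\xi(\cdots v)$ lies in the
field $\C((x_1))\cdots((x_n))$, so we may cancel $\Delta$ and conclude that it is
zero. The $f_i\otimes t^m$ with $m\ge0$ generate $\fn_-[t]$, and $M=U(\fn_-[t])v$.
Hence $\xi=0$, and $\xi\mapsto g_\xi$ is injective.
\end{proof}

\subsection{A filtration on $\mV_\gamma$}

\begin{Lem}\label{Lem:filtration}
If all vacancy numbers of all $\bm\mu\in\mathcal P_\gamma$ are nonnegative, then
$\dim\mV_\gamma\le\mF_\gamma(\bs)$.
\end{Lem}

\begin{proof}
Let $\bm\mu\in\mathcal P_\gamma$. Distribute the variables of color $i$ among the
rows of $\mu^{(i)}$, giving $a$ variables to a row of length $a$. For
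$g\in\mV_\gamma$, let $g_{\bm\mu}$ be the result of setting all variables of each row
$\rho$ equal to a new variable $y_\rho$. By (a), it does not depend on the
distribution.

Order $\mathcal P_\gamma$ by comparing, lexicographically, the partitions at the
first color where two tuples differ. The spaces
\[
 \Gamma_{\bm\mu}=\{g\in\mV_\gamma\mid g_{\bm\nu}=0\text{ for all }\bm\nu>\bm\mu\}
\]
filter $\mV_\gamma$. The kernel of $g\mapsto g_{\bm\mu}$ on $\Gamma_{\bm\mu}$ is the
preceding space of the filtration. For the least $\bm\mu$ the kernel is zero, since
all rows then have length one. Therefore
\begin{equation}\label{eq:sum}
 \dim\mV_\gamma=\sum_{\bm\mu}\dim\{g_{\bm\mu}\mid g\in\Gamma_{\bm\mu}\}.
\end{equation}

Fix $g\in\Gamma_{\bm\mu}$. Let $\rho$ and $\sigma$ be distinct rows, of colors $i,j$
and lengths $a,b$ respectively. We claim that $(y_\rho-y_\sigma)^{e(\rho,\sigma)}$
divides $g_{\bm\mu}$, where
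\[
 e(\rho,\sigma)=\begin{cases}
 2\min\{a,b\}&(i=j),\\
 ab-\min\{|c_{ji}|a,|c_{ij}|b\}&(i\ne j).
 \end{cases}
\]
This exponent is nonnegative, as $\min\{|c_{ij}|,|c_{ji}|\}\le1$ for $i\ne j$. To
prove the claim, let $\tilde g$ be obtained from $g$ by specializing every row except
$\sigma$, whose variables $w_1,\dots,w_b$ are left free.

Suppose that $i=j$. We may assume $a\ge b$. Setting $w_s=y_\rho$ in $\tilde g$ gives
$g_{\bm\nu}$, where $\bm\nu$ arises from $\bm\mu$ on replacing the rows $(a,b)$ by
$(a+1,1^{b-1})$. As $\bm\nu>\bm\mu$, we get $\tilde g|_{w_s=y_\rho}=0$.
Differentiating this identity in $y_\rho$ and using (a) gives
$(a+1)\,\partial_{w_s}\tilde g|_{w_s=y_\rho}=0$. So $\prod_s(y_\rho-w_s)^2$ divides
$\tilde g$, and $(y_\rho-y_\sigma)^{2b}$ divides $g_{\bm\mu}$.

Suppose that $i\ne j$, and let $x_1,\dots,x_a$ be the variables of $\rho$. Fix $s$,
clear the denominator of $g$, and write the result as a polynomial in the differences
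$u_r=x_r-w_s$ and the remaining variables. By (c), it vanishes when any $1+|c_{ij}|$
of the $u_r$ are zero. So each of its monomials involves at least $a-|c_{ij}|$ of the
$u_r$. Hence $\tilde g$ vanishes to order at least $a-|c_{ij}|$ along each hyperplane
$w_s=y_\rho$, and $g_{\bm\mu}$ vanishes to order at least $ab-|c_{ij}|b$ along
$y_\rho=y_\sigma$. Exchanging $\rho$ and $\sigma$ gives the bound $ab-|c_{ji}|a$.
This proves the claim.

Order the rows so that smaller colors come first, and let $i(\rho)$ and $a(\rho)$
denote the color and length of $\rho$. By the claim and (d),
\[
 g_{\bm\mu}=h\cdot B,\qquad
 B=\prod_\rho y_\rho^{-N_{i(\rho)}(a(\rho))}
 \prod_{\rho<\sigma}(y_\rho-y_\sigma)^{e(\rho,\sigma)},
\]
with $h$ a polynomial. Both $g_{\bm\mu}$ and $B$ are invariant under exchanging two
rows of the same color and length, so $h$ is too. For a row $\rho$ of color $i$ and
length $a$, formula \eqref{eq:vacancy} gives
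\[
 \deg_{y_\rho}B=-N_i(a)+\sum_{\sigma\ne\rho}e(\rho,\sigma)=a(n-m_i-2)-p_a^{(i)},
\]
while (b) gives $\deg_{y_\rho}g_{\bm\mu}\le a(n-m_i-2)$. Thus
$\deg_{y_\rho}h\le p_a^{(i)}$.

Symmetric polynomials in $m$ variables, of degree at most $p\ge0$ in each, form a
space of dimension $\binom{p+m}m$. So each term of \eqref{eq:sum} is at most the
corresponding term of $\mF_\gamma(\bs)$.
\end{proof}

\subsection{End of the proof}

Assume that $\#S_i\ge2H$ for all $i$, and let $\het(\gamma)\le H$. Since
$\sum_b\min\{a,b\}m_b^{(i)}\le m_i\le H$, we have
\[
 p_a^{(i)}\ge\#S_i-2m_i\ge0,\qquad
 \langle h_i,\lambda-\gamma\rangle\ge\#S_i-2m_i\ge0.
\]
So Lemma \ref{Lem:filtration} applies, and $\lambda-\gamma$ is dominant. By Weyl's
character formula, the coefficient of $e^{-\gamma}$ in
$\chi_\bs\prod_{\alpha\in R^+}(1-e^{-\alpha})$ is the multiplicity in $M$ of the
simple $\fg$-module of highest weight $\lambda-\gamma$. This multiplicity equals
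$\dim(M/\fn_-M)_{\lambda-\gamma}$, and by Lemmas \ref{Lem:embed} and
\ref{Lem:filtration} it is at most $\mF_\gamma(\bs)$. Theorem \ref{Thm:KR} now gives
\[
 \chi_\bs\prod_{\alpha\in R^+}(1-e^{-\alpha})
 \le_H\mQ_\bs\prod_{\alpha\in R^+}(1-e^{-\alpha}).
\]
Multiplying by $\prod_\alpha(1-e^{-\alpha})^{-1}\ge0$ proves Proposition
\ref{Prop:bound}.\qed

\section{Proof of Proposition \ref{Prop:quantum}}\label{Sec:quantum}

\subsection{A series of Cartan elements}

Fix $i\in I$ and $r>0$. In this subsection $V$ is the module \eqref{eq:V} for
arbitrary $a_1,\dots,a_p\in\C(q)^\times$, and need not be $\ell$-highest weight. Let
$\eta_m$ be the eigenvalue of $h_{i,m}$ on $v$. By (Q1) it is the sum of the scalars
\eqref{eq:top} of the factors. Put $b_{k,s}=a_kq_i^{2\ell_k+1-2s}$ for $k\in S_i$ and
$1\le s\le\ell_k$, and define
\[
 E(z)=\exp\Big(\sum_{m>0}\frac{\eta_m-h_{i,m}}{[2m]_i}\,z^{-m}\Big),\qquad
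 D^q(z)=\prod_{k\in S_i}\prod_{s=1}^{\min\{r,\ell_k\}}(z-b_{k,s}).
\]

\begin{Lem}\label{Lem:poly}
The series $z^{-r}D^q(z)E(z)$ acts on $V_{\lambda-r\alpha_i}$ as a polynomial in $z$.
\end{Lem}

\begin{proof}
By (Q1) and (Q2), the $\ell$-weights of $V_{\lambda-r\alpha_i}$, counted with
multiplicity, are indexed by the tuples $(n_k)_{k\in S_i}$ with $0\le n_k\le\ell_k$
and $\sum_kn_k=r$. The corresponding eigenvalue of $z^{-r}E(z)$ is
\[
 z^{-r}\exp\Big(\sum_{m>0}\frac{z^{-m}}m\sum_k\sum_{s=1}^{n_k}b_{k,s}^m\Big)
 =\prod_k\prod_{s=1}^{n_k}\frac1{z-b_{k,s}}.
\]
Since $n_k\le\min\{r,\ell_k\}$, the denominator divides $D^q(z)$. If the $b_{k,s}$
are pairwise distinct, then so are these eigenvalues. The coefficients of $E(z)$ are
then simultaneously diagonalizable on $V_{\lambda-r\alpha_i}$, and the lemma follows
in this case.

By (Q4), the modules $V$ for all $(a_1,\dots,a_p)$ can be realized on one
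weight-graded vector space, on which every element of $U_q(\bL\fg)$ acts by a matrix
of Laurent polynomials in the $a_k$. So each coefficient of $z^{-r}D^q(z)E(z)$ acts
by such a matrix too. On $V_{\lambda-r\alpha_i}$, the coefficients of the negative
powers of $z$ vanish for a Zariski dense set of parameters. Hence they vanish
identically.
\end{proof}

\subsection{Specialization at $q=1$}

Return to the setting of Theorem \ref{Thm:main}, and put $c_k=a_k(1)$. The relations
\eqref{eq:R1} for $\bar v$ follow from (Q1) and \eqref{eq:top} at $q=1$.

Since $\eta_m\in\mA$ and $[2m]_i\in\mA^\times$, the coefficients of $E(z)$ lie in
$U_\mA$. On $\ol V$ the series acts as
\[
 \ol E(z)=\exp\Big(\sum_{m>0}\frac{\eta_m(1)-h_i\otimes t^m}{2m}\,z^{-m}\Big).
\]
We have $\ol E(z)\bar v=\bar v$, and the relation $[h_i,f_i]=-2f_i$ gives
\[
 \ol E(z)\,f_i\,\ol E(z)^{-1}
 =f_i\otimes\exp\Big(\sum_{m>0}\frac{t^mz^{-m}}m\Big)=zF_i(z).
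\]
Therefore $z^{-r}\ol E(z)f_i^r\bar v=F_i(z)^r\bar v$.

By Lemma \ref{Lem:poly}, the series $z^{-r}D^q(z)E(z)(x^-_{i,0})^rv$ is a polynomial
in $z$, and its coefficients lie in $L$. At $q=1$ the polynomial $D^q(z)$ becomes
$D_{i,r}(z)$. Reducing modulo $(q-1)L$, we find that $D_{i,r}(z)F_i(z)^r\bar v$ is a
polynomial in $z$. This is \eqref{eq:R2}, and Proposition \ref{Prop:quantum} is
proved.\qed

\end{document}
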